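\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The dyadic Hilbert transform as an average of rearranged Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that at every finite depth, a fixed non-zero multiple of the dyadic
  Hilbert transform is the average of the Hilbert transform over a finite group
  of rearrangements. This gives an elementary proof of the theorem of Domelevo
  and Petermichl that, with values in any Banach space, the $L^p$ norm of the
  first operator is bounded linearly by that of the second.
\end{abstract}

\section{Introduction}

Let $h_p$ be the $L^p$ norm of the Hilbert transform $\mathcal{H}$ with values in
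a Banach space, and let $m_p$ be the UMD constant of that space. The theorems of
\textsc{Bourgain} \cite{Bou} and \textsc{Burkholder} \cite{Bur} give
\[ m_p^{1/2} \lesssim h_p \lesssim m_p^2 , \]
and \textsc{Lorist}--\textsc{van Neerven} \cite{LvN} recently showed that neither
exponent can be improved. Martingale transforms are therefore not a faithful
dyadic model for $\mathcal{H}$.

\medskip

Such a model was found by \textsc{Domelevo}--\textsc{Petermichl}. It is the
dyadic Hilbert transform
\[ \mathcal{S}_0 : h_{I_{\pm}} \mapsto \pm h_{I_{\mp}} . \]
For its $L^p$ norm $s_p$ they obtained $h_p \leqslant s_p$ in \cite{DP23}, and
in \cite{DP22} the estimate that concerns us here,
\[ s_p \lesssim h_p . \]
Their argument for the latter, in \cite{DP22} and in the later account
\cite{DP26}, builds on Bourgain's method of high oscillations, which also enters
the linear estimates of
\textsc{Geiss}--\textsc{Montgomery-Smith}--\textsc{Saksman} \cite{GMS}. The Haar
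series is recoded by a sequence of independent angles and approximated by
trigonometric polynomials. The angles are then modulated with rapidly growing
frequencies, and the two operators are compared in dual form.

\medskip

Our purpose is to replace all of these steps by one identity between finite
matrices. Label the dyadic intervals of length $2^{-n}$ by the integers modulo
$2^n$, reading binary digits backwards. The maps $x \mapsto ax+b$ with
$a \equiv 1 \pmod 4$ permute these intervals. We show that the average of the
matrix of the Hilbert transform over these permutations is exactly
$c\,\mathcal{S}_0$, where $c>0$ does not depend on $n$. The estimate then follows
from the triangle inequality. The proof needs no Fourier series, no duality and
no martingale theory. It yields the theorem of \cite{DP22} in full, with the
constant $1/c<9.25$. We do not recover the smaller numerical value, about $1.35$,
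stated in \cite{DP26}.

\medskip

The idea of comparing $\mathcal{H}$ with a shift by averaging is due to
\textsc{Petermichl} \cite{Pet}, who obtained $\mathcal{H}$ from shifts by moving
the dyadic grid. For $\mathcal{S}_0$ that procedure gives zero \cite{DP26}. Here
the grid is fixed, and it is $\mathcal{H}$ that is averaged. Digit reversal is
classical, and so is averaging an operator over a group of isometries, see for
instance \textsc{Rudin} \cite{Rud}. Pointwise kernels of shifts were used for
lower commutator estimates in \cite{DKPS}. In our labelling $\mathcal{S}_0$
becomes a $2$-adic singular integral of the kind introduced by \textsc{Phillips}
\cite{Phi}. \textsc{Downey} \cite{Dow} characterized such operators by their
symmetries, and Lemma \ref{lemma-average} below is a finite statement in the same
spirit. None of these results is used in the proof.

\section{Main result}

Let $X$ be a real or complex Banach space and $1<p<\infty$. Denote by
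$\mathcal{D}_k$ the dyadic subintervals of $I_0=[0,1)$ of length $2^{-k}$, and by
$I_-$ and $I_+$ the left and right halves of an interval $I$. Put
$h_I=|I|^{-1/2}(\chi_{I_+}-\chi_{I_-})$ and $(f,g)=\int fg$. On dyadic step
functions $f:I_0\to X$, which are dense in $L^p_X$, the dyadic Hilbert transform
is the finite sum
\[ \mathcal{S}_0 f=\sum_{k\geqslant 0}\sum_{I\in\mathcal{D}_k}
   \big[(f,h_{I_+})\,h_{I_-}-(f,h_{I_-})\,h_{I_+}\big] . \]
In particular it annihilates constants and $h_{I_0}$. The Hilbert transform on
$\mathbb{T}=\mathbb{R}/\mathbb{Z}$ is
\[ \mathcal{H}f(s)=\mathrm{p.v.}\int_{\mathbb{T}}\cot\big(\pi(s-t)\big)f(t)\,dt , \]
and we may assume that its norm $h_p$ on $L^p_X(\mathbb{T})$ is finite.

\begin{theorem}\label{theorem-main}
  Let $c=\frac{2}{\pi}\log\frac{32}{27}$. For every Banach space $X$ and every
  $1<p<\infty$,
  \[ \|\mathcal{S}_0\|_{L^p_X\to L^p_X}\leqslant
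     c^{-1}\,\|\mathcal{H}\|_{L^p_X\to L^p_X} . \]
\end{theorem}

\section{Proof}

\paragraph{Reading digits backwards}

Fix $n\geqslant 2$ and let $N=2^n$. To
$x=\sum_{j<n}x_j2^j\in\mathbb{Z}_N=\mathbb{Z}/N\mathbb{Z}$, where
$x_j\in\{0,1\}$, assign the interval $J_x\in\mathcal{D}_n$ with left endpoint
$\sum_{j<n}x_j2^{-j-1}$. The intervals of $\mathcal{D}_k$, $k\leqslant n$, then
correspond to the residue classes modulo $2^k$.

We identify functions that are constant on each $J_x$ with functions on
$\mathbb{Z}_N$. With the uniform probability on $\mathbb{Z}_N$, this preserves
integrals and $L^p_X$ norms. The symbol $\mathbb{E}$ always denotes a uniform
average over a finite set. A real kernel $K$ on $\mathbb{Z}_N\times\mathbb{Z}_N$
acts by $Kf(x)=\mathbb{E}^yK(x,y)f(y)$, and $\|K\|$ is its norm on
$L^p_X(\mathbb{Z}_N)$.

\paragraph{The kernel of $\mathcal{S}_0$}

For $0\leqslant k\leqslant n-2$ let
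\[ \Omega_k=\{(x,y): y-x\equiv 2^k \bmod 2^{k+2}\},\qquad
   \omega_k(x,y)=\chi_{\Omega_k}(x,y)-\chi_{\Omega_k}(y,x) . \]
Note that $\omega_k(x,y)\neq0$ exactly when $y-x$ is an odd multiple of $2^k$.

\begin{lemma}\label{lemma-shift}
  For $0\leqslant k\leqslant n-2$,
  \[ \sum_{I\in\mathcal{D}_k}
     \big[h_{I_-}(x)h_{I_+}(y)-h_{I_+}(x)h_{I_-}(y)\big]=2^{k+1}\omega_k(x,y) . \]
\end{lemma}

\begin{proof}
  Both sides vanish unless $x$ and $y$ belong to the same $I\in\mathcal{D}_k$.
  In that case write $x=r+2^ki$ and $y=r+2^kj$ with $0\leqslant r<2^k$. For
  $i\equiv0,1,2,3 \pmod 4$, the interval $J_x$ lies in the first, third, second
  and fourth quarter of $I$, respectively. Thus
  \[ h_{I_-}(x)=-2^{(k+1)/2}\cos\tfrac{\pi i}{2},\qquad
     h_{I_+}(x)=-2^{(k+1)/2}\sin\tfrac{\pi i}{2}, \]
  and likewise for $y$. The left hand side is therefore
  $2^{k+1}\sin\frac{\pi(j-i)}{2}=2^{k+1}\omega_k(x,y)$.
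\end{proof}

If $f$ is constant on each $J_x$, the terms with $k\geqslant n-1$ in the
definition of $\mathcal{S}_0f$ vanish. On such functions $\mathcal{S}_0$
therefore has the kernel
\[ S=\sum_{k=0}^{n-2}2^{k+1}\omega_k . \]

\paragraph{Averaging over affine maps}

Let $\Gamma$ be the group of permutations $\gamma x=ax+b$ of $\mathbb{Z}_N$,
where $a,b\in\mathbb{Z}_N$ and $a\equiv1\pmod4$. For a kernel $K$ put
\[ \overline{K}(x,y)=\mathbb{E}^{\gamma\in\Gamma}K(\gamma x,\gamma y) . \]
This is the mean of $K$ over the $\Gamma$-orbit of $(x,y)$. Since
$\overline{K}f=\mathbb{E}^{\gamma}\,[K(f\circ\gamma^{-1})]\circ\gamma$ and
permutations preserve the $L^p_X$ norm, we have
\begin{equation}\label{eq-convex}
  \|\overline{K}\|\leqslant\|K\| .
\end{equation}

\begin{lemma}\label{lemma-average}
  Suppose that $K(x,y)=-K(y,x)$, and that $(Kh_{I_+},h_{I_-})$ has the same value
  $\lambda$ for all $I\in\mathcal{D}_k$, $0\leqslant k\leqslant n-2$. Then
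  $\overline{K}=\lambda S$.
\end{lemma}

\begin{proof}
  Both $\overline{K}$ and $S$ are antisymmetric. If $y-x\in\{0,N/2\}$, then
  translation by $y-x$ belongs to $\Gamma$ and exchanges $x$ and $y$, so
  $\overline{K}(x,y)=0=S(x,y)$.

  Otherwise $y-x$ is an odd multiple of $2^k$ for some $k\leqslant n-2$.
  Exchanging $x$ and $y$ if necessary, we may assume $(x,y)\in\Omega_k$, so that
  $S(x,y)=2^{k+1}$. The set $\Omega_k$ has probability $2^{-k-2}$. It consists of
  the pairs $(b,b+2^ka)$ with $a\equiv1\pmod 4$, so it is a single orbit, that of
  $(0,2^k)$. By the antisymmetry of $K$ and Lemma \ref{lemma-shift},
  \begin{align*}
    \overline{K}(x,y)&=2^{k+2}\,\mathbb{E}[K\chi_{\Omega_k}]
       =2^{k+1}\,\mathbb{E}[K\omega_k]\\
    &=\sum_{I\in\mathcal{D}_k}\big[(Kh_{I_+},h_{I_-})-(Kh_{I_-},h_{I_+})\big]
       =2^{k+1}\lambda ,
  \end{align*}
  as required.
\end{proof}

\paragraph{The kernel of $\mathcal{H}$}

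From now on let $K$ be the antisymmetric kernel
\[ K(x,y)=\frac{N^2}{\pi}\int_{J_x}\int_{J_y}\frac{dt\,ds}{s-t}\quad(x\neq y),
   \qquad K(x,x)=0 . \]
The integrals converge absolutely, also for adjacent intervals.

\begin{lemma}\label{lemma-hilbert}
  We have $\|K\|\leqslant h_p$, and $(Kh_{I_+},h_{I_-})=c$ for all
  $I\in\mathcal{D}_k$, $0\leqslant k\leqslant n-2$.
\end{lemma}

\begin{proof}
  The first claim is the usual passage from the circle to the line. Let $f$ be
  constant on each $J_x$ and let $0<\delta\leqslant1/2$. Put
  $f_\delta(t)=f(t/\delta)$ on $[0,\delta)$ and $f_\delta=0$ elsewhere on
  $\mathbb{T}$. The mean of $\mathcal{H}f_\delta$ over the arc $\delta J_x$ is
  $K_\delta f(x)$, where $K_\delta$ is defined like $K$ with
  $\delta\cot(\pi\delta(s-t))$ in place of $1/(\pi(s-t))$. The diagonal entries
  vanish because $\mathcal{H}$ is antisymmetric. By Jensen's inequality,
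  \[ \|K_\delta f\|_{L^p_X}\leqslant\delta^{-1/p}\|\mathcal{H}f_\delta\|_{L^p_X}
     \leqslant h_p\|f\|_{L^p_X} . \]
  Since $\cot u-1/u$ is bounded for $0<|u|\leqslant\pi/2$, we have
  $K_\delta\to K$ entrywise as $\delta\to0$. Hence $\|K\|\leqslant h_p$.

  For the second claim, the number
  \[ (Kh_{I_+},h_{I_-})=\frac1\pi\int_{I_-}\int_{I_+}
     \frac{h_{I_-}(s)\,h_{I_+}(t)}{s-t}\,dt\,ds \]
  does not change when $I$ is translated or dilated. Evaluating the integral for
  $I=[0,4)$ gives $\frac{1}{2\pi}[\kappa(1)-2\kappa(2)+\kappa(3)]$, where
  \[ \kappa(m)=\int_0^1\!\int_0^1\frac{dt\,ds}{m+t-s} . \]
  This is positive because $1/u$ is strictly convex for $u>0$. Explicitly,
  $\kappa(1)=2\log2$, $\kappa(2)=3\log3-4\log2$ and $\kappa(3)=10\log2-6\log3$,
  so the value is $\frac{1}{2\pi}(20\log2-12\log3)=c$.
\end{proof}

\paragraph{Conclusion}

Lemmas \ref{lemma-average} and \ref{lemma-hilbert} give $\overline{K}=cS$. With
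(\ref{eq-convex}), every $f$ that is constant on the intervals of $\mathcal{D}_n$
satisfies
\[ c\,\|\mathcal{S}_0f\|_{L^p_X}=\|\overline{K}f\|_{L^p_X}
   \leqslant\|K\|\,\|f\|_{L^p_X}\leqslant h_p\|f\|_{L^p_X} . \]
As $n$ is arbitrary, this covers all dyadic step functions, and Theorem
\ref{theorem-main} follows by density.\hspace*{\fill}$\Box$

\end{document}
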